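\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\FF}{\mathbb F}

\begin{document}

\title[Power savings in the codegree Tur\'an problem]
{Hypergraphs with a power saving in the codegree Tur\'an problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the $k$-uniform hypergraphs $F$ that are forced by minimum codegree $n^{1-c}$ for some $c>0$. They are those whose edges can all be removed by repeatedly identifying two vertices in no common edge and deleting an edge with a vertex of degree one. Every other $F$ can be avoided with minimum codegree $n2^{-(\log n)^{1-c}}$ for some $c=c(F)>0$, and already for $k=3$ this is best possible up to the dependence of $c$ on $F$. The characterisation extends to minimum $j$-degree for all $j<k$, the case $j=1$ being Erd\H{o}s' theorem on $k$-partite hypergraphs.
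\end{abstract}

\maketitle

\section{Introduction}

Let $V^{(k)}$ denote the family of $k$-element subsets of a set $V$. A \emph{$k$-graph} $H$ has a finite vertex set $V(H)$, of size $v(H)$, and an edge set $E(H)\subseteq V(H)^{(k)}$. The Tur\'an problem asks for the largest number $\ex(n,F)$ of edges in an $n$-vertex $k$-graph with no copy of a given $k$-graph $F$. For $k\geq3$ it is open for most $F$, but a theorem of Erd\H{o}s~\cite{E64} identifies the degenerate cases. If $F$ is $k$-partite, then $\ex(n,F)\leq n^{k-c}$ for some $c>0$ and all large $n$, while $\ex(n,F)=\Theta(n^k)$ for all other $F$.

This note concerns the analogue of Erd\H{o}s' theorem for minimum degree conditions. For $1\leq j<k$, let $\delta_j(H)$ be the largest $d$ such that every $j$-set of vertices lies in at least $d$ edges of $H$. Let $\ex_j(n,F)$ be the maximum of $\delta_j(H)$ over all $F$-free $k$-graphs $H$ on $n$ vertices. The case $j=k-1$ is the \emph{codegree Tur\'an number} of Mubayi and Zhao~\cite{MZ}, and
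\[
\gamma(F)=\lim_{n\to\infty}\frac{\ex_{k-1}(n,F)}{n}
\]
is the \emph{codegree Tur\'an density}; for general $j$ see~\cite{LM}. For example, the Fano plane has density $1/2$~\cite{M05} and $K_4^{(3)-}$ has density $1/4$~\cite{FPVV}, whereas the conjecture $\gamma(K_4^{(3)})=1/2$ of Czygrinow and Nagle~\cite{CN} is open.

Piga, Sales, and Sch\"ulke~\cite{PSS} proved that $\gamma(C_\ell^-)=0$ for all $\ell\geq5$, where $C_\ell^-$ is the $3$-uniform tight cycle of length $\ell$ with one edge removed. Sarkies~\cite{S} treated higher uniformities. Ding, Lamaison, Liu, Wang, and Yang~\cite{DLLWY} introduced layered $3$-graphs, proved that $\gamma(F)=0$ whenever $F$ is layered and has uniform Tur\'an density zero, and conjectured the converse. This was confirmed by Yang, Fang, and Chen~\cite{YFC} and by King, Piga, Sales, and Sch\"ulke~\cite{KPSS}. For vanishing densities with general $k$ and $j$, see also~\cite{DHJLL,LZ}.

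These results decide when the trivial bound $O(n^{k-j})$ can be improved to $o(n^{k-j})$. They do not decide when it can be improved by a power of $n$, as in Erd\H{o}s' theorem. The argument for $C_5^-$ in~\cite{PSS} saves only a power of $\log n$, and the one in~\cite{DLLWY} uses Ramsey's theorem repeatedly. We answer the question of power savings for all $k$ and $j$.

Call a $k$-graph \emph{$j$-reducible} if it can be turned into a $k$-graph without edges by a sequence of the following operations.
\begin{enumerate}
\item[(I)] Identify two vertices that lie in no common edge, keeping one copy of any repeated edge.
\item[(D)] Delete an edge that contains at least $k-j$ vertices of degree one.
\end{enumerate}
Each operation removes a vertex or an edge, so this property can be checked in finite time. Throughout, $\log$ denotes the logarithm to base $2$.

\begin{theorem}\label{thm:main}
Let $k>j\geq1$ and let $F$ be a $k$-graph with at least one edge. There is $c>0$ such that the following holds for all sufficiently large $n$.
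\begin{enumerate}
\item[(a)] If $F$ is $j$-reducible, then $\ex_j(n,F)\leq n^{k-j-c}$.
\item[(b)] If $F$ is not $j$-reducible, then $\ex_j(n,F)\geq n^{k-j}\,2^{-(\log n)^{1-c}}$.
\end{enumerate}
\end{theorem}

The $1$-reducible $k$-graphs are exactly the $k$-partite ones, but for $j\geq 2$ the class is much larger. For instance, the non-tripartite $3$-graph with edges $123$, $124$, $345$ is $2$-reducible, and so are its blow-ups. On the other hand, $C_\ell^-$ is not $2$-reducible when $3\nmid\ell$ (see Section~\ref{sec:remarks}). So for these lengths the bound $o(n)$ of~\cite{PSS} cannot be replaced by $n^{1-c}$.

Theorem~\ref{thm:main} shows that there is a gap in the possible growth rates of $\ex_j(n,F)$. Our second result says that for $3$-graphs this gap cannot be widened.

\begin{theorem}\label{thm:sharp}
For every integer $h\geq1$ there are $c>0$ and a $3$-graph $F_h$ that is not $2$-reducible such that, for all sufficiently large $n$,
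\[
\ex_2(n,F_h)\leq n\,2^{-c(\log n)^{1-1/(h+1)}}.
\]
\end{theorem}

In particular, $n/\ex_2(n,F_h)$ grows faster than every power of $\log n$ and more slowly than every power of $n$. Reducibility also decides when supersaturation, which Mubayi and Zhao~\cite{MZ} established for the codegree problem, holds with polynomial bounds.

\begin{cor}\label{cor:count}
A $k$-graph $F$ is $j$-reducible if and only if there is $C$ with the following property. For every $\eps\in(0,1/2]$ and all sufficiently large $n$, every $n$-vertex $k$-graph $H$ with $\delta_j(H)\geq\eps n^{k-j}$ contains at least $\eps^Cn^{v(F)}$ labelled copies of $F$.
\end{cor}

The earlier notion closest to reducibility is that of a layered hypergraph~\cite{DLLWY}. Part~(a) of Theorem~\ref{thm:main} follows from the convexity argument of~\cite{E64}, and the main work is the construction for part~(b). It borrows from the colourings of Mubayi~\cite{M98} and of Conlon, Fox, Lee, and Sudakov~\cite{CFLS1,CFLS2} the idea of describing a set of vertices by a short record. In particular, the use of a second record to repair the collisions of a first one is inspired by~\cite{CFLS2}. Implicit in our construction is a digraph of large girth in which any $j$ vertices have a common out-neighbour. Such digraphs were obtained by a different method in~\cite{AHLNVW}.

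\section{Proof of Theorem~\ref{thm:main}}

Fix $k>j\geq1$. In this section \emph{reducible} means $j$-reducible. A \emph{homomorphism} from $F$ to $H$ is a map $V(F)\to V(H)$ that sends every edge onto an edge. Its \emph{image} is the subgraph of $H$ formed by the images of the vertices and edges of $F$. The image arises from $F$ by at most $v(F)$ operations~(I). Hence $F$ is reducible whenever one of its homomorphic images is. Note also that adding isolated vertices preserves reducibility.

Let $t(F,H)$ be the probability that a uniformly random map $V(F)\to V(H)$ is a homomorphism. If $F'$ arises from $F$ by one operation~(I), then
\begin{equation}\label{eq:CS}
t(F,H)\geq t(F',H)^2.
\end{equation}
Indeed, suppose that $u$ and $u'$ are identified to a vertex $w$. For a map $\varphi$ of the other vertices, let $p(\varphi)$ be the proportion of $y\in V(H)$ for which $w\mapsto y$ extends $\varphi$ to a homomorphism of $F'$. No edge contains both $u$ and $u'$, so sending each of them to such a vertex extends $\varphi$ to a homomorphism of $F$. Therefore $t(F,H)\geq\mathbb E[p^2]\geq(\mathbb E[p])^2=t(F',H)^2$.

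\begin{prop}\label{prop:upper}
For every reducible $F$ there is $C\geq1$ such that the following holds for all $\eps\in(0,1/2]$ and $n\geq\eps^{-C}$. Every $n$-vertex $k$-graph $H$ with $\delta_j(H)\geq\eps n^{k-j}$ contains at least $\eps^Cn^{v(F)}$ labelled copies of $F$.
\end{prop}

\begin{proof}
We first prove the statement with the conclusion $t(F,H)\geq\eps^C$, by induction on the number of operations needed to remove all edges of $F$. If $F$ has no edges, then $t(F,H)=1$. Otherwise let $F'$ be the result of the first operation and let $C'$ be the constant for $F'$. If the operation is~(I), then $C=2C'$ works by~\eqref{eq:CS}.

Suppose that the operation deletes an edge $S\cup Z$, where $|S|=j$ and the $k-j$ vertices of $Z$ have degree one. Expose a random map first on $V(F)\setminus Z$. With probability at least $t(F',H)-j^2/n$ it sends all edges of $F'$ onto edges and is injective on $S$. In that case the images of $Z$ complete the image of $S$ to an edge with probability at least $\eps$. Put $C=C'+2j+2$. Then $n\geq\eps^{-C}\geq2j^2\eps^{-C'}$, and so
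\[
t(F,H)\geq\eps\big(\eps^{C'}-j^2/n\big)\geq\eps^{C'+1}/2\geq\eps^C.
\]

This completes the induction. A random map fails to be injective with probability at most $v(F)^2/n$, so increasing $C$ by $2v(F)+1$ gives the proposition.
\end{proof}

We turn to the construction. Given a positive integer $s$ and a finite set $\Lambda$, consider the vertex set
\[
V=[2^s]\times\Lambda\times[k-j].
\]
The second coordinate of $v\in V$ is its \emph{label} $\lambda(v)$, and the third is its \emph{position} $\pi(v)$. A \emph{rule} on $V$ is a map $\rho\colon V^{(j)}\to\Lambda$ such that $\rho(S)\neq\lambda(v)$ whenever $v\in S$. It defines a $k$-graph $H_\rho$ on $V$. The edges of $H_\rho$ are all sets $S\cup Z$, where $S\in V^{(j)}$ and $Z$ consists of $k-j$ vertices with label $\rho(S)$, one in each position. We call $S$ a \emph{base} of this edge. The minimum $j$-degree of $H_\rho$ is large as long as there are few labels.

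Set $c_0=1$ and $c_m=c_{m-1}/(m^2+1)$ for $m\geq1$. Implicit constants in the rest of this section may depend on $k$ and $m$.

\begin{prop}\label{prop:rule}
For every $m\geq0$ and all sufficiently large $s$, there are a set $\Lambda$ with $\log|\Lambda|=O(s^{1-c_m})$ and a rule $\rho$ on $[2^s]\times\Lambda\times[k-j]$ such that every subgraph of $H_\rho$ with at most $m$ edges is reducible.
\end{prop}

The idea is to let $\rho(S)$ store the values of a few hash functions on $S$. The functions depend on $S$. They are chosen so that among any $m$ bases there is one, say $S$, whose functions separate the vertices within each of the $m$ bases, and whose label $\rho(S)$ is carried by no vertex of these bases. The edges associated with this label can then be identified to a single edge and deleted, while the remaining edges map to the construction for $m-1$.

\begin{proof}[Proof of Proposition~\ref{prop:rule}]
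We use induction on $m$. For $m=0$, take any rule with $|\Lambda|=j+1$. Now let $m\geq1$, let $s$ be large, and let $\Lambda'$ and $\rho'$ be given by the statement for $m-1$. Write $V'=[2^s]\times\Lambda'\times[k-j]$.

\smallskip
\noindent\emph{Parameters.} Put
\[
q=\lceil s^{c_m}\rceil,\qquad Q=j^2q,\qquad K=2Q^m.
\]
Since $mc_m\leq1/2$, we have $K=O(\sqrt s)=O(s^{1-c_m})$. For $0\leq t<m$, let $s_t=\lceil s/(qQ^t)\rceil$ and let $\FF_t$ be the field with $2^{s_t}$ elements. As $s_t\geq s/Q^m=\Omega(\sqrt s)$, we have $|\FF_t|\geq K$. Let $\cP$ be the family of non-empty subsets of $\{0,\dots,m-1\}\times[K]$ with at most $m$ elements. Then $|\cP|\leq(mK)^m=O(s^{m^2c_m})$, and hence
\begin{equation}\label{eq:P}
|\cP|\log|\Lambda'|=O\big(s^{m^2c_m+1-c_{m-1}}\big)=O(s^{1-c_m}).
\end{equation}

\smallskip
\noindent\emph{Labels.} A \emph{list system} is a sequence $\cA=(A_0,\dots,A_{m-1})$ of subsets of $[K]$ with $|A_0|=1$ and $|A_t|\leq Q^t$ for all $t$. Set $I(\cA)=\{(t,a):0\leq t<m,\ a\in A_t\}$. An \emph{$\cA$-profile} is an element of
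\[
\Big(\prod_{(t,a)\in I(\cA)}\FF_t\Big)\times(\Lambda')^{\cP}\times[k-j].
\]
Let $\Lambda$ be the set of all triples $(\cA,P,\mu)$ in which $\cA$ is a list system, $P$ is a set of at most $j$ $\cA$-profiles, and $\mu=(\mu_\Phi)_{\Phi\in\cP}\in(\Lambda')^{\cP}$. There are at most $2^{mK}$ list systems, and
\[
\sum_{(t,a)\in I(\cA)}s_t\leq\sum_{t=0}^{m-1}Q^ts_t\leq m\Big(\frac sq+Q^m\Big)=O(s^{1-c_m}).
\]
Together with~\eqref{eq:P}, this gives $\log|\Lambda|=O(s^{1-c_m})$. In particular, $V=[2^s]\times\Lambda\times[k-j]$ has at most $2^{2s}$ elements. If $v\in V$ has label $(\cA,P,\mu)$, we write $A_t(v)=A_t$ and $\mu_\Phi(v)=\mu_\Phi$.

\smallskip
\noindent\emph{Hash functions.} These come from Reed--Solomon codes. Fix $0\leq t<m$. Since $|V|\leq2^{2s}\leq|\FF_t|^{2qQ^t}$, we can assign to the vertices distinct polynomials over $\FF_t$ of degree less than $2qQ^t$. Fix $K$ distinct elements of $\FF_t$, and let $h_{t,a}(v)$ be the value of the polynomial of $v$ at the $a$-th of them. For distinct $u,v\in V$ we have
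\begin{equation}\label{eq:hash}
\big|\{a\in[K]:h_{t,a}(u)=h_{t,a}(v)\}\big|<2qQ^t.
\end{equation}

Let $\Phi\in\cP$. The tuple $(h_{t,a}(v))_{(t,a)\in\Phi}$ takes at most $2^{ms_0}\leq2^s$ values, so we may encode it injectively as an element $x_\Phi(v)$ of $[2^s]$. Define $f_\Phi\colon V\to V'$ by
\[
f_\Phi(v)=\big(x_\Phi(v),\mu_\Phi(v),\pi(v)\big).
\]
For any list system $\cA$, the \emph{$\cA$-profile of $v$} is
\[
\Big(\big(h_{t,a}(v)\big)_{(t,a)\in I(\cA)},\ \big(\mu_\Phi(v)\big)_{\Phi\in\cP},\ \pi(v)\Big).
\]
It determines $f_\Phi(v)$ for every $\Phi\in\cP$ with $\Phi\subseteq I(\cA)$.

\smallskip
\noindent\emph{The rule.} Let $S\in V^{(j)}$. For $0\leq t<m$, set
\begin{equation}\label{eq:lists}
A_{t+1}(S)=\{a\in[K]:h_{t,a}\text{ is not injective on }S\}\cup\bigcup_{v\in S}A_t(v).
\end{equation}
By~\eqref{eq:hash},
\[
|A_{t+1}(S)|\leq\binom j2\cdot2qQ^t+jQ^t\leq Q^{t+1}.
\]
As $Q+\dots+Q^m<K$, we can choose a one-element set $A_0(S)\subseteq[K]$ such that
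\begin{equation}\label{eq:fresh}
A_0(S)\cap\big(A_1(S)\cup\dots\cup A_m(S)\big)=\varnothing.
\end{equation}
Then $\cA(S)=(A_0(S),\dots,A_{m-1}(S))$ is a list system. Define $\rho(S)=(\cA(S),P,\mu)$, where $P$ is the set of $\cA(S)$-profiles of the vertices of $S$, and $\mu_\Phi=\rho'(f_\Phi(S))$ whenever $f_\Phi$ is injective on $S$. The other entries of $\mu$ are arbitrary.

For $v\in S$ we have $A_0(v)\subseteq A_1(S)$, so $A_0(v)\neq A_0(S)$ by~\eqref{eq:fresh}. Thus $\rho$ is a rule. It has the following two properties for every $\Phi\in\cP$.
\begin{enumerate}
\item[(i)] If $\rho(S)=\rho(S')$ and $\Phi\subseteq I(\cA(S))$, then $f_\Phi(S)=f_\Phi(S')$.
\item[(ii)] If $e$ is an edge of $H_\rho$ with base $S$ and $f_\Phi$ is injective on $S$, then $f_\Phi(e)$ is an edge of $H_{\rho'}$.
\end{enumerate}
Property~(i) holds because $S$ and $S'$ have the same list system and the same set of profiles. For~(ii), note that $f_\Phi$ preserves positions and sends every vertex with label $\rho(S)$ to a vertex with label $\rho'(f_\Phi(S))$.

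\smallskip
\noindent\emph{Small subgraphs.} Let $F\subseteq H_\rho$ have at least one and at most $m$ edges, and fix a base $S_e$ for each edge $e$ of $F$. Define a digraph on $E(F)$, with loops allowed, by
\[
e\to e'\quad\text{if and only if}\quad A_t(S_e)\subseteq A_{t+1}(S_{e'})\text{ for all }0\leq t<m.
\]
A directed cycle $e_0\to e_1\to\dots\to e_r=e_0$ would have length $1\leq r\leq m$ and would give
\[
A_0(S_{e_0})\subseteq A_1(S_{e_1})\subseteq\dots\subseteq A_r(S_{e_0}),
\]
contrary to~\eqref{eq:fresh}. Hence some $e\in E(F)$ has no outgoing arc. That is, for every $e'\in E(F)$, including $e'=e$, we can choose a pair $(t,a)$ with $0\leq t<m$ and
\[
a\in A_t(S_e)\setminus A_{t+1}(S_{e'}).
\]
By~\eqref{eq:lists}, the function $h_{t,a}$ is injective on $S_{e'}$, and $a\notin A_t(v)$ for all $v\in S_{e'}$. The latter shows that no vertex of $S_{e'}$ has label $\rho(S_e)$. Let $\Phi$ be the set of chosen pairs. Then $\Phi\in\cP$ and $\Phi\subseteq I(\cA(S_e))$, and $f_\Phi$ is injective on every $S_{e'}$.

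Take new vertices $w_1,\dots,w_{k-j}\notin V'$, and for $v\in V(F)$ put
\[
\varphi(v)=\begin{cases}
w_{\pi(v)}&\text{if }\lambda(v)=\rho(S_e),\\
f_\Phi(v)&\text{otherwise.}
\end{cases}
\]
Consider an edge $e'$ of $F$. We have seen that $\varphi$ agrees with $f_\Phi$ on $S_{e'}$. If $\rho(S_{e'})=\rho(S_e)$, then by~(i) the set $\varphi(e')$ equals the $k$-set
\[
e^*=f_\Phi(S_e)\cup\{w_1,\dots,w_{k-j}\}.
\]
If $\rho(S_{e'})\neq\rho(S_e)$, then $\varphi$ agrees with $f_\Phi$ on all of $e'$, and $\varphi(e')$ is an edge of $H_{\rho'}$ by~(ii).

So $F$ has a homomorphic image whose edges are $e^*$ and at most $m-1$ edges of $H_{\rho'}$. In this image $w_1,\dots,w_{k-j}$ have degree one, so $e^*$ can be deleted by~(D). What remains is reducible by the induction hypothesis. Hence $F$ is reducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(a) is Proposition~\ref{prop:upper} with $\eps=n^{-1/C}$. For~(b), apply Proposition~\ref{prop:rule} with $m=|E(F)|$ and $s=\lceil\log n\rceil$. Then $H_\rho$ is $F$-free. Labels and positions split its vertex set into $(k-j)|\Lambda|$ classes of size $2^s\geq n$. Choose $n$ vertices distributed as evenly as possible among these classes. The subgraph $H$ they induce satisfies
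\[
\delta_j(H)\geq\Big\lfloor\frac{n}{(k-j)|\Lambda|}\Big\rfloor^{k-j}\geq n^{k-j}\,2^{-O((\log n)^{1-c_m})}.
\]
This proves~(b) with $c=c_m/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
One direction is Proposition~\ref{prop:upper}. Suppose that $F$ is not reducible, and let $C$ be given. For large $N$, Theorem~\ref{thm:main} provides an $F$-free $k$-graph $G$ on $N$ vertices with $\delta_j(G)\geq\eps N^{k-j}$, where $\eps=2^{-(\log N)^{1-c}}$. Choose $N$ so large that $v(F)^2/N<\eps^C$ and $\eps<1/(2\cdot k!)$.

For a large multiple $n$ of $N$, blow up each vertex of $G$ to a class of size $n/N$, and add as edges all $k$-sets with two vertices in a common class. The resulting $k$-graph has minimum $j$-degree at least $\eps n^{k-j}$. Every copy of $F$ in it has two vertices in a common class. So the number of labelled copies is at most $v(F)^2n^{v(F)}/N<\eps^Cn^{v(F)}$.
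\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

We write $uvw$ for the triple $\{u,v,w\}$, and $N(uv)$ for the set of vertices that form an edge with $u$ and $v$. Fix $h\geq1$. The $3$-graph $F_h$ is built in three steps, with the index $i$ running over $\mathbb Z/2h\mathbb Z$.
\begin{enumerate}
\item[(1)] Take a vertex $x$ and, for each $i$, vertices $y_i,y_i',z_{i,1},z_{i,2},z_{i,3}$. Add the edges $xy_iz_{i,1}$, $xy_i'z_{i,2}$, and $y_iy_i'z_{i,3}$.
\item[(2)] For each $i$, each $p\in[3]$, and each $u\in\{x,y_{i+1},y_{i+1}'\}$, add a new vertex $w$ and the edge $uwz_{i,p}$.
\item[(3)] Add two vertices $a$ and $b$, and the edge $abu$ for every earlier vertex $u$ that is not of the form $z_{i,p}$.
\end{enumerate}

Call a set of vertices \emph{covered} if any two of its members lie in a common edge. In $F_h$, the sets $\{z_{i,p},x,y_{i+1},y_{i+1}'\}$ are covered, and so is $\{a,b,u,w\}$ for every pair $u,w$ from step~(2). Thus every vertex lies in a covered $4$-set. This property is preserved by~(I), and it forces all degrees to be at least two. So~(D) never becomes available, and $F_h$ is not $2$-reducible.

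We first find a homomorphic image of $F_h$. Put
\[
\eps(n)=2^{-(\log n)^{h/(h+1)}/64}.
\]

\begin{prop}\label{prop:hom}
If $n$ is sufficiently large and $H$ is an $n$-vertex $3$-graph with $\delta_2(H)\geq\eps(n)n$, then there is a homomorphism from $F_h$ to $H$.
\end{prop}

\begin{proof}
Write $\eps=\eps(n)$, and set
\[
r=\lceil2\ln n/\eps\rceil\qquad\text{and}\qquad q=\big\lceil(3\log r+1)^{1/h}\big\rceil.
\]
For large $n$ we have $\log(r+1)\leq(\log n)^{h/(h+1)}/32$ and $3q+1\leq16(\log r)^{1/h}$. Hence
\begin{equation}\label{eq:few}
(r+1)^{3q+1}\leq\sqrt n<\eps n.
\end{equation}
A sample of $r$ independent random vertices misses a given set $N(uv)$ with probability at most $(1-\eps)^r\leq n^{-2}$. So some set $Z$ of at most $r$ vertices meets every $N(uv)$. Fix distinct vertices $a,b$ of $H$ and let $U=N(ab)$. Give each pair $uv\in U^{(2)}$ a \emph{colour} $\chi(uv)\in Z\cap N(uv)$. For $u\in U$, let $T(u)$ be the set of colours of the pairs containing $u$.

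For $D\subseteq Z$ put $U_D=\{u\in U:D\subseteq T(u)\}$. Call $u\in U_D$ \emph{$D$-bad} if no pair in $U_D\setminus\{u\}$ has its colour in $T(u)$. Two different pairs of $D$-bad vertices have different colours, since otherwise a vertex lying in only one of them would not be $D$-bad. So there are at most $r+1$ $D$-bad vertices. There are at most $(r+1)^{3q}$ sets $D$ with $|D|\leq3q$. By~\eqref{eq:few}, we can fix a vertex $x\in U$ that is not $D$-bad for any of them.

Define a digraph on the non-empty set $T(x)^3$, with loops allowed, as follows. There is an arc $\alpha\to\beta$ if there are distinct $y,y'\in U\setminus\{x\}$ such that all entries of $\alpha$ lie in $T(y)\cap T(y')$ and
\[
\beta=\big(\chi(xy),\chi(xy'),\chi(yy')\big).
\]
Any set of at most $q$ nodes has a common out-neighbour. Indeed, if $D$ is the set of their entries, then $|D|\leq 3q$ and $x\in U_D$. As $x$ is not $D$-bad, some pair $yy'$ in $U_D\setminus\{x\}$ has its colour in $T(x)$, and this pair provides the out-neighbour. Splitting into groups of size at most $q$ and iterating, we see that for any set of at most $q^h$ nodes there is a node that can be reached from each of them by a directed walk of length exactly $h$.

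We claim that there is a closed directed walk of length $2h$. For this we use the halving argument of Erd\H{o}s~\cite{E63}. Write $\alpha\Rightarrow\beta$ if there is a directed walk of length $h$ from $\alpha$ to $\beta$. If the claim fails, then $\alpha\Rightarrow\beta$ and $\beta\Rightarrow\alpha$ never hold together. Every non-empty set $W$ of nodes then contains a node $\alpha$ with
\[
|\{\beta\in W:\alpha\Rightarrow\beta\}|<|W|/2.
\]
Start with $W=T(x)^3$, choose such an $\alpha$, replace $W$ by $\{\beta\in W:\alpha\Rightarrow\beta\}$, and repeat. After at most $3\log r+1\leq q^h$ steps $W$ is empty. So no node can be reached from all chosen nodes by walks of length $h$, a contradiction.

Let $(\alpha_i)_{i\in\mathbb Z/2h\mathbb Z}$ be a closed directed walk. Let $y_i,y_i'\in U$ witness the arc $\alpha_{i-1}\to\alpha_i$, and write $\alpha_i=(z_{i,1},z_{i,2},z_{i,3})$. Then the triples in step~(1) are edges of $H$. For $u\in\{x,y_{i+1},y_{i+1}'\}$ we have $z_{i,p}\in T(u)$, so some $w\in U$ satisfies $\chi(uw)=z_{i,p}$. This gives the edges in step~(2). The edges in step~(3) are present because $U=N(ab)$.
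\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $v=v(F_h)$ and $C=(v+1)2^v+1$. For large $n$, set $N=\lfloor n^{1/C}\rfloor$, and let $H$ be an $n$-vertex $3$-graph with $\delta_2(H)\geq2\eps(N)n$. It suffices to show that $H$ contains $F_h$.

Choose an $N$-set $X\subseteq V(H)$ uniformly at random. Given that a certain pair lies in $X$, the number of its neighbours in $X$ is hypergeometric with mean at least $2\eps(N)(N-2)$. Since $\eps(N)^2N\geq\sqrt N$, Hoeffding's inequality and a union bound over the pairs in $X$ give $\delta_2(H[X])\geq\eps(N)N$ with probability at least $1/2$. In this case $H[X]$ contains a homomorphic image of $F_h$, by Proposition~\ref{prop:hom}.

Up to isomorphism there are at most $v^v$ such images. So one of them, say $F'$, appears in $H[X]$ with probability at least $1/(2v^v)$. There are at most $N^v$ injections $V(F')\to X$. Hence a random injection $V(F')\to V(H)$ is a homomorphism with probability at least $N^{-v}/(2v^v)$, and $t(F',H)\geq N^{-v-1}$ for large $n$. Applying~\eqref{eq:CS} at most $v$ times yields
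\[
t(F_h,H)\geq N^{-(v+1)2^v}\geq n^{-1+1/C}>v^2/n.
\]
Consequently, some homomorphism from $F_h$ to $H$ is injective.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The construction in Proposition~\ref{prop:rule} depends on $F$ only through its number of edges. So forbidding a finite family of $k$-graphs gives a power saving if and only if forbidding one of its members does.

There is a simple necessary condition for reducibility. Call two edges of a $k$-graph adjacent if they share $k-1$ vertices, and call the resulting connected classes of edges \emph{tight components}. In a $j$-reducible $k$-graph every tight component is $k$-partite, because this property survives undoing either operation. For~(I), each tight component maps into a tight component, and we pull back its partition. For~(D), the deleted edge $e$ has a vertex $z$ of degree one. All edges adjacent to $e$ contain $e\setminus\{z\}$, so they lie in one tight component, and $z$ can be put in the class that $e\setminus\{z\}$ misses.

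For $k\geq3$, a $k$-uniform tight cycle minus one edge is a single tight component, and it is $k$-partite only if $k$ divides its length. For all other lengths its codegree Tur\'an number is therefore $n^{1-o(1)}$.

The necessary condition is not sufficient. In the Fano plane minus one edge, every tight component is a single edge, and the codegree Tur\'an density is zero~\cite{DLLWY}. However, every vertex lies in a covered $4$-set, so the codegree Tur\'an number is again $n^{1-o(1)}$.

Our results do not determine the best constant $c$ in either part of Theorem~\ref{thm:main}, and they do not bear on the values of positive densities such as $\gamma(K_4^{(3)})$. Among $3$-graphs of density zero, Theorem~\ref{thm:sharp} suggests looking for a second dividing line.

\begin{question}
For which $3$-graphs $F$ is there $c>0$ such that $\ex_2(n,F)\leq n\,2^{-(\log n)^c}$ for all large $n$? Is the Fano plane minus one edge among them?
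\end{question}

\end{document}
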